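\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}_d(\mathbb R)}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\eps{\varepsilon}

\begin{document}

\title[Self-embeddings of homogeneous self-affine sets]{On the openness of self-embeddings of homogeneous self-affine sets}
\author{Claude}
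\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be the attractor of a strongly separated system of affine contractions with a common invertible linear part $A$. We prove that every invertible affine map sending $K$ into itself has relatively open image in $K$. This was shown by Xiao when both $A$ and the embedding are similitudes.

More generally, every $C^\gamma$ diffeomorphism sending $K$ into itself is open and locally affine on $K$, as soon as $\gamma$ exceeds the ratio of the extreme Lyapunov exponents of $A$. If $A$ is conjugate to a similitude, $C^1$ is enough. Examples show that the threshold is sharp, and that the linear parts cannot be allowed to differ even by a sign.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an invertible real $d\times d$ matrix whose eigenvalues have moduli less than one, and let $\varphi_i(x)=Ax+a_i$, where $1\le i\le m$, $m\ge2$ and $a_i\in\R^d$. We call $\Phi=\{\varphi_1,\dots,\varphi_m\}$ a \emph{homogeneous} iterated function system (IFS). Its attractor, the non-empty compact solution of $K=\bigcup_{i}\varphi_i(K)$, is a \emph{homogeneous self-affine set}. An IFS satisfies the \emph{strong separation condition} (SSC) if this union is disjoint.

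A map that sends such a set into itself is expected to respect its hierarchical structure. For self-similar sets, Feng and Wang~\cite{FW09} and Elekes, Keleti and M\'ath\'e~\cite{EKM10} found arithmetic restrictions on the ratio of a self-embedding similitude. The latter authors also proved that, under the SSC, the image has non-empty relative interior, and they asked for more.

\begin{question}[{\cite[Question 9.3]{EKM10}}]\label{que:main}
Suppose that a similitude $f$ maps a self-similar set $K$ with the SSC into itself. Must $f(K)$ be relatively open in $K$?
\end{question}

Xiao~\cite{Xia24} proved that it must when the generating similitudes have a common linear part, and gave a planar counterexample in which they involve different rotations. Ma~\cite{Ma26}, extending work of Feng, Ruan and Xiong~\cite{FRX23}, showed that a contracting similitude has open image exactly when it belongs to a generating IFS of $K$ with the open set condition. These results concern similitudes only, and their proofs use the scaling of Hausdorff measure or of chain components.

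Affine self-embeddings of planar self-similar sets were studied by Algom~\cite{Alg20}. For self-affine sets, attention has centred on Bedford--McMullen carpets and on restrictions on the linear part of the map; see Algom and Hochman~\cite{AH19}, Xiao~\cite{Xia24b}, and Hu, Ruan and Xiao~\cite{HRX26}.

Smooth maps of self-similar sets have also been considered, for instance in~\cite{FHR14,JLLW26}. Closest to us are Funar and Neretin~\cite{FN18}, who proved that $C^1$ diffeomorphisms mapping $K$ \emph{onto} itself are piecewise affine on $K$, for a class of self-similar subsets of the line and for Cartesian powers of central Cantor sets.

Our first result removes both similarity assumptions from Xiao's theorem. The matrix $A$ may have eigenvalues of different moduli, irrational rotation parts and Jordan blocks, and no separation is required of the projections of $K$.

\begin{theorem}\label{thm:affine}
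Let $K$ be the attractor of a homogeneous IFS with the SSC. If $f$ is an invertible affine map and $f(K)\subset K$, then $f(K)$ is relatively open in $K$.
\end{theorem}

This is a special case of a local theorem on smooth maps. Let $\rho_{\min}$ and $\rho_{\max}$ be the least and the greatest modulus of an eigenvalue of $A$, and put
\[
\kappa(A)=\frac{\log\rho_{\min}}{\log\rho_{\max}}\ge1 .
\]
Call $A$ \emph{conformal} if it is conjugate to a multiple of an orthogonal matrix. For non-integer $\gamma$, the symbol $C^\gamma$ denotes the usual H\"older class.

\begin{theorem}\label{thm:main}
Let $K$ be the attractor of a homogeneous IFS with linear part $A$ and with the SSC. Let $V\subset\R^d$ be open and let $f:V\to\R^d$ be a $C^1$ map such that $f(K\cap V)\subset K$ and the derivative of $f$ is invertible on $K\cap V$. If $A$ is not conformal, assume also that $f$ is $C^\gamma$ for some $\gamma>\kappa(A)$. Then $f(K\cap V)$ is relatively open in $K$, and every point of $K\cap V$ has a neighbourhood in $K$ on which $f$ agrees with an invertible affine map.
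\end{theorem}

The smoothness assumption cannot be lowered. Note that $\kappa(A^p)=\kappa(A)$.

\begin{theorem}\label{thm:sharp}
Suppose that $A$ is not conformal, and write $\kappa(A)=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. For every large $p$ there are an IFS of three maps with linear part $A^p$ and with the SSC, and a diffeomorphism $f$ of $\R^d$ of class $C^1\cap C^{k,\alpha}$, such that $f$ maps the attractor $K$ onto a subset of $K$ that is not relatively open.
\end{theorem}

The only exponent these two theorems leave undecided is $\gamma=\kappa(A)$ when this number is an integer greater than one; the counterexample is then $C^{\gamma-1,1}$. The other hypotheses of Theorem~\ref{thm:main} are needed as well. The unit interval shows this for the SSC, and constant maps show it for invertibility. As for homogeneity, Example~\ref{exa:sign} gives a negative answer to Question~\ref{que:main} on the line with linear parts $r$ and $-r$.

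The main difficulty is that an embedding may distort the pieces of $K$ without bound. If $L$ is its derivative at a point, the distortion at level $n$ is measured by $A^{-n}LA^n$. For example, the square of the middle-third Cantor set is generated by eight maps with $A=\operatorname{diag}(1/3,1/9)$, and exchanging the coordinates has exponentially growing distortion. We show that this can happen only in a ``finite'' way. The derivatives of all local embeddings generate an algebraic group, and on its identity component the distortion is bounded. Polynomial growth is excluded by a countability argument, and exponential growth by an entropy count.

Throughout, $|x|$ is the norm of a vector, $\|M\|$ is the operator norm of a matrix, and $f'(x)$ is the derivative of $f$ at $x$.

In Section 2 we treat bounded distortion, deduce Theorem~\ref{thm:main} from the statement about the identity component, and give Example~\ref{exa:sign}. That statement is proved in Section 3, and Theorem~\ref{thm:sharp} in Section 4.

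\section{The relative openness problem}

Let $\Phi$ be homogeneous with the SSC, and put $D=\{a_1,\dots,a_m\}$. After moving the origin and changing the inner product, we may assume that $0\in D$, $\|A\|<1$ and $\diam K=1$, and that $A$ is a similitude if it is conformal. Then $K$ contains $0$ and lies in the closed unit ball. The sets $D_0=\{0\}$ and $D_n=D+AD+\dots+A^{n-1}D$ increase with $n$, and their union is dense in $K$.

\begin{definition}
The $m^n$ disjoint sets $x+A^nK$, $x\in D_n$, are the \emph{level-$n$ cells}, and the maps $z\mapsto x+A^nz$ are the \emph{cell maps}. For $y\in K$ we define $[y]_n\in D_n$ and $\sigma^ny\in K$ by $y=[y]_n+A^n\sigma^ny$.
\end{definition}

Fix $\delta>0$ smaller than the distance between any two level-$1$ cells. Since $\|A\|<1$, induction on $n$ shows that for $x,y\in K$,
\begin{equation}\label{eq:sep}
|A^{-n}(x-y)|\le\delta\ \Longrightarrow\ [x]_n=[y]_n\ \Longrightarrow\ A^{-n}(x-y)=\sigma^nx-\sigma^ny .
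\end{equation}
The last vector has norm at most $1$. In particular, $A^{-n}D_n$ is $\delta$-separated.

\begin{lemma}\label{lem:flat}
Suppose that $K$ spans $\R^d$. Let $\beta>0$ and let $u$ be a $C^\beta$ function near $K$ that vanishes on $K$. Then $u(x+A^nz)=O(\|A^n\|^\beta)$ as $n\to\infty$, uniformly in $x\in D_n$ and $|z|\le1$. If $\beta>\kappa(A)$, or if $\beta=1$ and $A$ is a similitude, then $u'=0$ on $K$.
\end{lemma}

\begin{proof}
First, no non-zero polynomial vanishes on $K$. Otherwise take one, $P$, of least degree. For $x\in D_n$, the polynomial $P(x+A^nz)-P(A^nz)$ in $z$ vanishes on $K$ and has smaller degree, so it is zero. Thus $P$ has a spanning set of periods and is constant, which is absurd.

Hence the supremum over $K$ is a norm on the polynomials of degree at most $\beta$. Let $P_x$ be the Taylor polynomial of $u$ at $x\in D_n$, so that $u(x+A^nz)=P_x(A^nz)+O(\|A^n\|^\beta)$ for $|z|\le1$. The polynomial $z\mapsto P_x(A^nz)$ is $O(\|A^n\|^\beta)$ on $K$, and therefore so are its coefficients. This proves the first assertion. For $\beta>\kappa(A)$ it also gives $\|u'(x)\|=O(\|A^{-n}\|\|A^n\|^\beta)=o(1)$ on $D_n$, whence $u'=0$ on $K$. In the remaining case the same argument applies with remainder $o(\|A^n\|)$.
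\end{proof}

It is enough to prove Theorem~\ref{thm:main} when $K$ spans $\R^d$. Indeed, the span $E$ of $K$ is $A$-invariant and $\kappa(A|_E)\le\kappa(A)$. Let $P$ be the orthogonal projection onto $E$. Lemma~\ref{lem:flat}, applied in $E$ to $f-Pf$ composed with cell maps, shows that $f'(x)E=E$ for $x\in K\cap V$. So $Pf|_{E\cap V}$, which agrees with $f$ on $K\cap V$, satisfies the hypotheses in $E$.

From now until the end of the proof, $K$ spans $\R^d$. We put $\gamma=1$ if $A$ is conformal, and otherwise fix a non-integer $\gamma>\kappa(A)$.

\begin{definition}
A \emph{local embedding} is a $C^\gamma$ diffeomorphism $f$ from an open set $V$ meeting $K$ onto an open subset of $\R^d$, with $f(K\cap V)\subset K$. It is a \emph{self-embedding} if $K\subset V$.
\end{definition}

By the inverse function theorem, only local embeddings need be considered. We begin with three lemmas. The first is the self-affine form of~\cite[Proposition 2.2]{Xia24}, and the use of commutativity in its proof is Xiao's idea.

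\begin{lemma}\label{lem:translate}
If $t+A^nK\subset K$, then $t+A^nK$ is open in $K$.
\end{lemma}

\begin{proof}
The sets $K_c=\{x\in K:[t+A^nx]_n=c\}$, $c\in D_n$, are compact and partition $K$. Define $T:K\to K$ by $Tx=\sigma^n(t+A^nx)$. On $K_c$ this is the translation by $A^{-n}(t-c)$. If $x\in K_c$, $y\in K_e$ and $Tx=Ty$, then $e+A^nx=c+A^ny$, so $c=e$ by the SSC, and $x=y$. Hence the compact sets $T(K_c)$ are disjoint, and for small $\eps>0$ the map $T$ preserves the metric $\min\{|x-y|,\eps\}$. An isometry of a compact metric space into itself is onto. So the sets $T(K_c)$ partition $K$ and are open in $K$. Finally, $t+A^nK=\bigcup_c(c+A^nT(K_c))$.
\end{proof}

The second is a rigidity statement of the kind found in~\cite[Section 3]{EKM10}.

\begin{lemma}\label{lem:rigid}
Let $g_k$ and $g$ be affine self-embeddings with $g_k\to g$. If $g(K)$ is open in $K$, then $g_k=g$ for all large $k$.
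\end{lemma}

\begin{proof}
For large $k$ we have $g_k(K)\subset g(K)$, so $h_k=g^{-1}g_k$ maps $K$ into $K$. Choose $d+1$ small cells such that any points taken one from each of their convex hulls are affinely independent. Since $h_k$ tends to the identity, for large $k$ it maps each of these cells, and hence each convex hull, into itself. It then has $d+1$ affinely independent fixed points.
\end{proof}

The third is a version of the blow-up argument of Feng, Huang and Rao~\cite{FHR14}.

\begin{lemma}\label{lem:full}
Let $0<t<1$, and let $F_n\subset K$ be compact sets meeting $m^{n-o(n)}$ level-$n$ cells. Then there are cells $U_n$, of levels $k_n$, such that $k_n/n\to t$ and $\sigma^{k_n}(F_n\cap U_n)\to K$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
Fix an integer $b\ge1$ and $0<\eps<1-t$. Suppose that every cell of every level $k\in[tn,(t+\eps)n]$ contains a level-$(k+b)$ cell that misses $F_n$. Using this at the levels $\lceil tn\rceil,\lceil tn\rceil+b,\dots$, we see that $F_n$ meets at most $m^n(1-m^{-b})^{\eps n/b-2}$ level-$n$ cells. This is impossible for large $n$. So there is a cell $U$, of a level $k$ in that range, for which $\sigma^k(F_n\cap U)$ meets every level-$b$ cell. Now let $b\to\infty$ and $\eps\to0$ slowly with $n$.
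\end{proof}

We can now settle the case of bounded distortion. Let
\[
\cB=\Big\{W\in\R^{d\times d}:\ \sup_{n\ge0}\|A^{-n}WA^n\|<\infty\Big\}.
\]
This is an algebra containing $A^{\pm1}$. As it has finite dimension, the linear maps $W\mapsto A^{-n}WA^n$, $n\ge 0$, are uniformly bounded on it.

\begin{proposition}\label{prop:special}
Let $f$ be a self-embedding such that $f'(K)\subset\cB$ and
\begin{equation}\label{eq:approx}
\lim_{n\to\infty}\ \sup_{x\in D_n,\,z\in K}\big|A^{-n}\big(f(x+A^nz)-f(x)-f'(x)A^nz\big)\big|=0 .
\end{equation}
Then on each cell $U$ of sufficiently high level, $f$ agrees with an invertible affine map, and $f(U)$ is open in $K$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is affine, with linear part $L$. The matrices $L_n=A^{-n}LA^n$ are bounded and have the same determinant, so they lie in a compact subset of $\GL$. The sets $A^{-n}f(D_n)$ are therefore uniformly separated, and $f(K)$ meets at least $cm^n$ level-$n$ cells, with $c>0$ fixed. Lemma~\ref{lem:full} gives cells $U_k$ of level $k$ with $\sigma^k(f(K)\cap U_k)\to K$ along a sequence $k\to\infty$. Fix $q$ with $\|L_kA^q\|\le\delta$ for all $k$. By~\eqref{eq:sep}, $f$ maps each level-$(k+q)$ cell into one level-$k$ cell, and
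\[
\sigma^k(f(K)\cap U_k)=\bigcup_{t\in T_k}(t+L_kA^qK),\qquad T_k=\sigma^k\big(f(D_{k+q})\cap U_k\big).
\]
The sets in this union are at mutual distance at least $\delta/\|(L_kA^q)^{-1}\|$, which is bounded below. So their number is bounded, and along a subsequence they converge to finitely many disjoint sets $t+MK$ with union $K$, where $M\in\GL$. These limit sets are open in $K$. By Lemma~\ref{lem:rigid}, so are the sets $t+L_kA^qK$, $t\in T_k$, for some $k$. Thus $f$ maps some cell onto an open subset of $K$, that is, onto a finite union of cells. The image of any other cell of the same level is a translate of this set, so it is open by Lemma~\ref{lem:translate}. Hence $f(K)$ is open in $K$, and the affine case is proved.

In general, let $\cC$ be the closure of $\{A^{-n}f'(x)A^n:n\ge0,\ x\in K\}$. It is a compact subset of $\cB\cap\GL$, and $A^{-1}\cC A\subset\cC$. Fix $q$ with $\|A^qW\|\le\delta/2$ for all $W\in\cC$, and let $\cG$ be the set of affine self-embeddings with linear part in $A^q\cC$. This set is compact. Its members have open images by the affine case, so it is finite by Lemma~\ref{lem:rigid}.

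For $n\ge q$ and $x\in D_n$ define $f_{n,x}:K\to K$ by $f_{n,x}(z)=\sigma^{n-q}f(x+A^nz)$. By~\eqref{eq:sep} and~\eqref{eq:approx},
\[
f_{n,x}(z)=f_{n,x}(0)+A^qA^{-n}f'(x)A^nz+o(1)
\]
uniformly. By compactness there are $g_{n,x}\in\cG$ such that
\[
\eps_n:=\max_{x\in D_n}\ \sup_K|f_{n,x}-g_{n,x}|\to0 .
\]
For large $n$, the sets $f_{n,x}(K)$ and $g_{n,x}(K)$ lie in one level-$1$ cell $\varphi_j(K)$. If $y=x+A^na_i$, then $f_{n+1,y}=\varphi_j^{-1}f_{n,x}\varphi_i$. The map $\varphi_j^{-1}g_{n,x}\varphi_i$ belongs to $\cG$ and is within $\|A^{-1}\|\eps_n+\eps_{n+1}$ of $g_{n+1,y}$ on $K$. Since $\cG$ is finite, these two maps are equal once $n$ is large. Then
\[
(f_{n,x}-g_{n,x})\circ\varphi_i=A(f_{n+1,y}-g_{n+1,y}),
\]
and so $\eps_n\le\eps_{n+1}$. It follows that $\eps_n=0$ for all large $n$, which proves the proposition.
\end{proof}

To pass to the general case, let $\Gamma$ be the set of all matrices $f'(x)$, where $f$ is a local embedding and $x\in K$ lies in its domain. Let $G$ be the Zariski closure of $\Gamma$ in $\GL$. Given two such pairs $(f,x)$ and $(g,y)$, let $\tau_n$ be the translation taking the level-$n$ cell of $g(y)$ onto that of $x$. For large $n$, the map $f\tau_ng$ is a local embedding near $y$, and its derivative at $y$ tends to $f'(x)g'(y)$. So the ordinary closure of $\Gamma$ in $\GL$ is a semigroup.

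We use two standard facts (see~\cite[Chapter 6]{BQ16}). The Zariski closure of a subsemigroup of $\GL$ is a group. The Zariski identity component of such a group is an irreducible normal subgroup of finite index, whose cosets are Zariski open and closed. Write $G^0$ for the identity component of $G$. For a local embedding $f$, the coset $f'(x)G^0$ is then a locally constant function of $x\in K$. Replacing $\Phi$ by an iterate changes neither $K$ nor $G$, so we may and do assume that
\begin{equation}\label{eq:standing}
A\in G^0\qquad\text{and}\qquad D\text{ spans }\R^d .
\end{equation}
The next proposition is proved in Section 3.

\begin{proposition}\label{prop:key}
Suppose that $A$ is not conformal. Then $G^0\subset\cB$. Moreover, \eqref{eq:approx} holds for every $C^\gamma$ map $f$, defined near $K$, with $f'(K)\subset G^0$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:affine} and~\ref{thm:main}]
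Let $f$ be a local embedding and let $x\in K$ lie in its domain. Composing with the cell map of a small cell around $x$, we may assume that $f$ is a self-embedding and that $f'(K)\subset LG^0$, where $L=f'(0)$. If $A$ is a similitude, then $\cB$ contains all matrices and~\eqref{eq:approx} holds for all $C^1$ maps, so Proposition~\ref{prop:special} finishes the proof. Otherwise, Propositions~\ref{prop:special} and~\ref{prop:key} give the following.
\begin{itemize}
\item[($*$)] If $g$ is a local embedding, $y\in K$ and $g'(y)\in G^0$, then $g$ maps each small cell containing $y$ affinely onto an open subset of $K$.
\end{itemize}

We first prove openness, by the pull-back argument of~\cite[Lemma 2.5]{Xia24}. Let $y\in K$. Since $\Gamma$ meets every coset, some local embedding has derivative in $G^0L^{-1}$ throughout a cell. Composing it with a translation between cells, we get a local embedding $h$, defined near $f(y)$, with $(h\circ f)'(y)\in G^0$. If $U$ is a small cell containing $y$, then $h(f(U))$ is open in $K$ by ($*$), and hence so is $f(U)=K\cap h^{-1}(h(f(U)))$. Thus $f(K)$ is open in $K$.

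Consequently $f^{-1}$ is a local embedding near $f(0)$, and so is $f\circ A\circ f^{-1}$. The latter fixes $f(0)$ and has derivative $LAL^{-1}\in G^0$ there. By ($*$) it agrees with an affine map on a cell around $f(0)$, and by Lemma~\ref{lem:flat} the linear part of this map is $LAL^{-1}$. In other words, $u=L^{-1}(f-f(0))$ satisfies $u(Az)=Au(z)$ on $A^qK$ for some $q$. Now $u'(K)\subset G^0$, so $u$ satisfies~\eqref{eq:approx}. As $u(0)=0$ and $u'(0)$ is the identity,
\[
u(z)=\lim_{n\to\infty}A^{-n}u(A^nz)=z\qquad(z\in A^qK).
\]
So the affine map $g(z)=f(0)+Lz$ agrees with $f$ on $A^qK$, and $g(A^qK)$ is open in $K$. For each $y\in D_q$, the map $w\mapsto f(y+g^{-1}(w))$ is therefore a local embedding near $g(A^qK)$. Its derivative on that set lies in $LG^0L^{-1}=G^0$. By ($*$) it is locally affine there, and so $f$ is locally affine on $y+A^qK$.
\end{proof}

We close the section with a one-dimensional relative of Xiao's planar example~\cite[Example 2.6]{Xia24}.

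\begin{example}\label{exa:sign}
Let $0<r\le1/20$ and let $K\subset\R$ be generated by the five maps
\[
rx,\qquad 1+r(x-1),\qquad 1+r(4-x),\qquad 3-r(x-1),\qquad 3-r(4-x).
\]
They send $[-1,4]$ to within $1/4$ of $0,1,1,3,3$, respectively. So $K-1$ and $4-K$ lie within $1/4$ of $\{-1,0,2\}$ and $\{1,3,4\}$, respectively. These two sets are thus disjoint, and the SSC follows. Put
\[
E=(K-1)\cup(4-K),\qquad U=(1+rE)\cup(3-rE).
\]
Then $K=rK\cup U=\{0\}\cup\bigcup_{n\ge0}r^nU\subset[0,\infty)$. Also $rE\subset K-1\subset E$ and $U=4-U\subset E$, whence $K\subset E$. Therefore $f(x)=1+rx$ maps $K$ into $K\cap[1,\infty)$. On the other hand, $-1\in E$ gives $-r^n\in E$, and so $1-r^{n+1}\in K$ for all $n\ge 0$. Thus $f(0)=1$ is not an interior point of $f(K)$ in $K$.
\end{example}

\section{The distortion problem}

In this section we prove Proposition~\ref{prop:key}. So $\gamma>\kappa(A)$ and~\eqref{eq:standing} holds. Let $e^{-\chi_1}>\dots>e^{-\chi_s}$ be the distinct moduli of the eigenvalues of $A$. Let $\R^d=E_1\oplus\dots\oplus E_s$ be the corresponding $A$-invariant splitting, with projections $P_1,\dots,P_s$. Then $\gamma\chi_1>\chi_s$ and
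\begin{equation}\label{eq:growth}
\|A^nP_i\|\le C(1+|n|)^de^{-n\chi_i}\qquad(n\in\Z).
\end{equation}

Let $\cA$ be the linear span of $G^0$. It is an algebra containing the identity and $A$. It therefore contains each $P_i$ and the inverse of each of its invertible elements. Put
\[
\theta=\min\{\chi_j/\chi_i:\ P_i\cA P_j\ne0\}\in(0,1].
\]
By~\eqref{eq:growth}, for $k,l\ge0$ and any matrix $W$,
\begin{equation}\label{eq:block}
(2+k+l)^{-C}\|P_iWP_j\|\le e^{l\chi_j-k\chi_i}\|A^{-k}P_iWP_jA^l\|\le(2+k+l)^{C}\|P_iWP_j\| .
\end{equation}
In particular,
\begin{equation}\label{eq:theta}
\|A^{-k}WA^l\|\le(2+l)^Ce^{-(\theta l-k)\chi_1}\|W\|\qquad(W\in\cA,\ 0\le k\le\theta l).
\end{equation}
We shall show that $\theta=1$ implies $\cA\subset\cB$, and then that $\theta<1$ is impossible. Both arguments start from an embedding in general position, obtained as follows. Let $\Omega$ be a non-empty Zariski open subset of $G^0$ with $\Omega A=\Omega$. Take $g'(x)\in\Gamma\cap\Omega$ and put $f(z)=g([x]_n+A^nz)$ with $n$ large. Then
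\begin{equation}\label{eq:generic}
f\text{ is a self-embedding},\qquad f'(K)\subset G^0,\qquad L:=f'(0)\in\Omega .
\end{equation}

The first two lemmas allow us to treat $f$ almost as an affine map. Put $\beta=\min\{1,\gamma-1\}$.

\begin{lemma}\label{lem:taylor}
Let $f$ be a $C^\gamma$ map near $K$ with $f'(K)\subset\cA$. If $l$ is large and $x,y$ lie in one level-$l$ cell, then there is $W\in\cA$ with
\[
f(y)-f(x)=W(y-x)+O(\|A^l\|^\gamma),\qquad\|W-f'(x)\|=O(\|A^l\|^\beta).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be a linear projection of the space of matrices onto $\cA$, and set $W=\int_0^1\Pi f'(x+t(y-x))\,dt$. The function $f'-\Pi f'$ is $C^{\gamma-1}$ and vanishes on $K$. By Lemma~\ref{lem:flat} it is $O(\|A^l\|^{\gamma-1})$ on the segment from $x$ to $y$, whose length is at most $\|A^l\|$. This gives the first estimate. The second follows from the H\"older continuity of $f'$.
\end{proof}

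In what follows $n$ tends to infinity and $\nu=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{lem:two}
Let $f$ be a self-embedding with $f'(K)\subset G^0$, and let $L=f'(0)$.
\begin{enumerate}[\rm(a)]
\item Suppose that $l$ is comparable to $n$, that $0\le k\le\theta l+O(\log n)$, and that $\|A^{-k}LA^l\|\le\delta/2$. Then for large $n$, uniformly in $x\in A^\nu K$, the points $f(x)$ and $f([x]_l)$ lie in the same level-$k$ cell and
\[
\sigma^kf(x)=\sigma^kf([x]_l)+A^{-k}LA^l\sigma^lx+o(1).
\]
\item If $x,y\in K$ and $[f(x)]_n=[f(y)]_n$, then $y-x=WA^nz+O(e^{-\theta\chi_sn})$ for some $|z|\le1$ and some $W\in\cA$ with $\|W\|=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:taylor} to $[x]_l$ and $x$, which both lie in $A^\nu K$. The resulting matrix $W$ satisfies $\|W-L\|=O(\|A^\nu\|^\beta)$, and this decays faster than any power of $n$. So $A^{-k}(W-L)A^l\to0$ by~\eqref{eq:theta}. Also $\|A^{-k}\|\|A^l\|^\gamma\to0$, because $\gamma\chi_1>\chi_s$. Now use~\eqref{eq:sep}.

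(b) Write $f(y)-f(x)=A^nz$ with $|z|\le1$. We may assume that $x\ne y$. Let $k$ be the largest integer with $[x]_k=[y]_k$, so that $|A^{-k}(y-x)|>\delta$. Since $f$ is injective, $k\to\infty$ uniformly as $n\to\infty$. Let $W$ be the inverse of the matrix given by Lemma~\ref{lem:taylor}. Then $W\in\cA$, $\|W\|=O(1)$ and
\[
y-x=WA^nz+O(\|A^k\|^\gamma).
\]
Since $\|A^{-k}\|\|A^k\|^\gamma\to0$, we get $\|A^{-k}WA^n\|\ge\delta/2$ for large $n$. By~\eqref{eq:theta}, $k\ge\theta n-O(\log n)$, and so $\|A^k\|^\gamma=O(e^{-\theta\chi_sn})$.
\end{proof}

Polynomial distortion would produce a continuum of linear images of $K$ that are additive summands of $K$. The next lemma forbids this.

\begin{lemma}\label{lem:summand}
There are only countably many matrices $M$ such that $K=T+MK$ for some compact set $T$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:translate} and~\ref{lem:rigid}, the compact set $\{t:t+A^nK\subset K\}$ is finite for each $n$. So the set $\Delta$ of vectors that translate some cell into $K$ is countable. If $K=T+MK$, then $K$ is the union of the compact sets $T+MAK+Ma$, $a\in D$. One of them, say the one with $a=a_*$, contains a cell. Then $M(a-a_*)\in\Delta$ for all $a\in D$, and the vectors $a-a_*$ span $\R^d$.
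\end{proof}

\begin{lemma}\label{lem:poly}
If $\theta=1$, then $\cA\subset\cB$.
\end{lemma}

\begin{proof}
Suppose not, and take $f$ and $L$ as in~\eqref{eq:generic} with $\Omega=G^0\setminus\cB$. By Lemma~\ref{lem:two}(b), \eqref{eq:growth} and~\eqref{eq:theta}, the equality $[f(x)]_n=[f(y)]_n$ implies $|A^{-n}(y-x)|\le n^{O(1)}$. As $A^{-n}D_n$ is $\delta$-separated, the set $F_n=f(A^\nu K)$ meets $m^{n-o(n)}$ level-$n$ cells.

Put $L_0=\sum_iP_iLP_i$. Since $\theta=1$, we have $P_iLP_j=0$ for $i>j$. So $A^{-k}(L-L_0)A^k\to0$, and $L_0\notin\cB$. By the real Jordan decomposition, $A=RS=SR$, where $R$ preserves some inner product and $S$ acts on each $E_i$ as $e^{-\chi_i}$ times a unipotent map. Let $\|\cdot\|_*$ be the Hilbert--Schmidt norm for that inner product. For each integer $q\ge0$,
\[
\Psi_q(k):=\|A^{-k}L_0A^{k+q}\|_*^2=\|S^{-k}L_0S^kS^q\|_*^2
\]
is a polynomial in $k$, of degree at most $4d$, which is non-negative on $\R$. It is not constant, because $L_0\notin\cB$, and its coefficients tend to zero exponentially as $q\to\infty$.

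Fix $\eps>0$ such that $\|M\|_*^2\le2\eps$ implies $\|M\|\le\delta/2$. For large $q$ let $t_q$ be the least positive solution of $\Psi_q(t_q)=\eps$. Then $t_q$ grows exponentially in $q$. The polynomials $t\mapsto\Psi_q(t_qt)$ map $[0,1]$ into $[0,\eps]$. Along a subsequence they therefore converge to a polynomial $\Psi$, with $\Psi(0)=0$ and $\Psi(1)=\eps$.

Fix $0<t<1$ and take $k_n$ and $U_n$ from Lemma~\ref{lem:full}. For $q$ in our subsequence put $n=\lceil t_q\rceil$, $k=k_n$, $l=k+q$ and $M_q=A^{-k}LA^l$. Then $\|M_q\|_*^2\to\Psi(t)\le\eps$, so Lemma~\ref{lem:two}(a) applies. It shows that $\sigma^k(F_n\cap U_n)$ is within Hausdorff distance $o(1)$ of $T_q+M_qK$, where $T_q=\sigma^k(f(D_l\cap A^\nu K)\cap U_n)$. Passing to a further subsequence, we obtain $K=T+MK$ with $T$ compact and $\|M\|_*^2=\Psi(t)$. Since $\Psi$ takes uncountably many values on $(0,1)$, this contradicts Lemma~\ref{lem:summand}.
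\end{proof}

To exclude exponential distortion we use entropy $H$ and mutual information $I$. Besides the chain rule and Pinsker's inequality, we need two standard facts (see~\cite{PW25}). If $Z_1,\dots,Z_p$ are independent, then $I(Y;Z_1,\dots,Z_p)\ge\sum_hI(Y;Z_h)$. Also, $I(Y;Z)$ is lower semicontinuous under convergence of $(Y,Z)$ in distribution.

Let $\xi_0,\xi_1,\dots$ be independent and uniform on $D$, and put
\[
X=\sum_{l\ge0}A^l\xi_l,\qquad X_n=[X]_n .
\]

\begin{lemma}\label{lem:gain}
There is $c>0$ with the following property. If $M\ne0$ is a matrix, $T$ is a random vector independent of $X$, and $T+MX\in K$ almost surely, then $I(T+MX;X_b)\ge cb$ for all $b\ge1$.
\end{lemma}

\begin{proof}
Put $Z=T+MX$. It suffices to show that $I(Z;\xi_l)\ge c$ for each $l$. Since $Z=(T+MX_l)+MA^l\sigma^lX$, we may take $l=0$. The law of $X$ has support $K$, so $T+MK\subset K$ almost surely. If $\|M\|\le\delta$, then $\sigma Z=\sigma T+A^{-1}MX$ by~\eqref{eq:sep}, and $I(\sigma Z;\xi_0)\le I(Z;\xi_0)$. Repeating this step, we may assume that $\|M\|>\delta$. As $D$ spans $\R^d$, there is then $a\in D$ with $|Ma|\ge c_1$, where $c_1>0$ depends only on $D$ and $\delta$. Now
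\[
\mathbb E(Z\mid\xi_0=a)-\mathbb E(Z\mid\xi_0=0)=Ma\qquad\text{and}\qquad|Z|\le1 .
\]
So one of these two conditional laws differs from the law of $Z$ by a signed measure of total variation at least $c_1/2$. Pinsker's inequality gives $I(Z;\xi_0)\ge c_1^2/(8m)$.
\end{proof}

The next lemma is an inequality of Ledrappier--Young type; compare Feng and Hu~\cite{FH09} and Feng~\cite{Fen23}. We prove the form that we need. Write $E_{\ge i}=E_i\oplus\dots\oplus E_s$ and $P_{\ge i}=P_i+\dots+P_s$.

\begin{lemma}\label{lem:LY}
Let $\pi$ be a linear map on $\R^d$ with $A$-invariant kernel. Let $y_n$ be finite-valued Borel functions on $K$. Suppose that for each $i$, uniformly in $x,z\in K$,
\begin{equation}\label{eq:transverse}
y_n(x)=y_n(z)\ \text{ and }\ x-z\in E_{\ge i}\quad\Longrightarrow\quad|x-z|\le e^{-n\chi_i+o(n)} .
\end{equation}
Then $H(y_n(X)\mid\pi X)\ge H(X_n\mid\pi X)-o(n)$.
\end{lemma}

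\begin{proof}
Put $Y=y_n(X)$. For $1\le i\le s+1$ let $\pi_i=(\pi,P_1,\dots,P_{i-1})$ and $h_i=H(\xi_0\mid\pi_iX)$. Thus $\pi_1=\pi$ and $h_{s+1}=0$. The kernel of $\pi_i$ is $A$-invariant, so $\pi_iX$ and $\pi_i\sigma^lX$ determine each other once $X_l$ is known. Since $X_l$ is independent of $\sigma^lX$, the chain rule gives $H(X_n\mid\pi_iX)=nh_i$.

Fix $i\le s$. Divide $E_i$ into cubes of side $e^{-n\chi_i}$, and let $Q$ be the cube containing $P_iX$. Let $\eps>0$ and $l\le(1-\eps)n$. The triple $(X_l,Q,\pi_iX)$ determines $\pi_i\sigma^lX$ exactly and, by~\eqref{eq:growth}, determines $P_i\sigma^lX$ up to an error $o(1)$. By lower semicontinuity,
\[
H(\xi_l\mid X_l,Q,\pi_iX)\le h_{i+1}+o(1)
\]
uniformly in such $l$. Summing over $l$ and letting $\eps\to0$, we get $H(X_n\mid Q,\pi_iX)\le nh_{i+1}+o(n)$. Hence
\[
H(Q\mid\pi_iX)\ge I(X_n;Q\mid\pi_iX)\ge n(h_i-h_{i+1})-o(n).
\]
By~\eqref{eq:transverse}, $H(Q\mid Y,\pi_iX)=o(n)$. As $Q$ is a function of $\pi_{i+1}X$, it follows that
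\[
H(Y\mid\pi_iX)-H(Y\mid\pi_{i+1}X)\ge I(Y;Q\mid\pi_iX)\ge n(h_i-h_{i+1})-o(n).
\]
Sum over $i$.
\end{proof}

The idea of the remaining step is as follows. By Lemma~\ref{lem:LY}, the first $n$ digits of $f(X)$ have no room for information beyond the $n\log m$ that is forced on them. If $\theta<1$, they also reveal a definite amount about later digits of $X$. A suitable projection makes this conflict precise.

\begin{lemma}\label{lem:exp}
We have $\theta=1$.
\end{lemma}

\begin{proof}
Suppose that $\theta<1$, and fix $i_0,j_0$ with $\chi_{j_0}=\theta\chi_{i_0}$ and $P_{i_0}\cA P_{j_0}\ne0$. Consider the two conditions
\begin{equation}\label{eq:position}
P_{i_0}LP_{j_0}\ne0,\qquad P_{\ge i}L\text{ is injective on }E_{\ge i}\text{ for every }i .
\end{equation}
Each defines a Zariski open subset of $G^0$, invariant under right multiplication by $A^{\pm1}$. The first subset is non-empty because $G^0$ spans $\cA$, and the second contains the identity. They intersect, since $G^0$ is irreducible. So we may take $f$ and $L$ as in~\eqref{eq:generic} satisfying~\eqref{eq:position}.

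\smallskip\noindent\emph{Step 1: a projection.}
Let $\cM$ be the set of limits of convergent sequences $A^{-k}LA^l$ with $k\in\Z$ and $l\to\infty$. Then $\cM\subset\cA$ and $A\cM=\cM A=\cM$. By~\eqref{eq:block} and~\eqref{eq:position},
\begin{equation}\label{eq:kbound}
\|A^{-k}LA^l\|=O(1)\quad\Longrightarrow\quad k\le\theta l+O(\log l).
\end{equation}
By~\eqref{eq:block} again, each $M\in\cM$ satisfies $P_iMP_j=0$ unless $\chi_j=\theta\chi_i$. Moreover, Lemma~\ref{lem:two}(a), with $n=l$ and $x\in A^lK$, shows that
\begin{equation}\label{eq:embed}
M\in\cM,\ \|M\|<\delta/2\quad\Longrightarrow\quad K\text{ contains a translate of }MK .
\end{equation}
The subspace $N=\bigcap_{M\in\cM}\ker M$ is $A$-invariant. Let $\pi$ be the orthogonal projection onto $N^\perp$. Then $\pi A^n=\pi A^n\pi$ for $n\in\Z$, and $M=M\pi$ for $M\in\cM$. We claim that
\begin{equation}\label{eq:pi}
\pi P_j=0\ \text{ if }\chi_j>\theta\chi_s,\qquad\qquad\pi P_j\cA P_h=0\ \text{ if }h<j .
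\end{equation}
Indeed, let $M\in\cM$. If $MP_j\ne0$, then $MP_j=P_iMP_j$ for an index $i$ with $\chi_j=\theta\chi_i$. In that case $\chi_j\le\theta\chi_s$, and for $h<j$ we have $MP_j\cA P_h\subset P_i\cA P_h=0$ by the minimality of $\theta$. This proves~\eqref{eq:pi}.

\smallskip\noindent\emph{Step 2: the projected system is weakly separated.}
We show that there is $\eta>0$ such that
\begin{equation}\label{eq:wsc}
\text{distinct points of }\pi A^{-n}D_n\text{ are at distance at least }\eta,\text{ for every }n .
\end{equation}
As in~\cite{FHOR15}, the idea is to add up near coincidences to form a long chain with short steps.

If~\eqref{eq:wsc} fails, there are $n$ and $w\in D_n-D_n$ with $|\pi A^{-n}w|$ positive and arbitrarily small. Let $l>n$ be the least integer with $|\pi A^{-l}w|\ge1$. Then $|\pi A^{-l}w|\le\|A^{-1}\|$, and $l-n$ is arbitrarily large. Given $p$, choose such triples $(w_h,n_h,l_h)$, $1\le h\le p$, with $l_{h+1}-n_{h+1}\ge l_h$. Put $l=l_p$ and $v_h=A^{l-l_h}w_h$. The vector $v_h$ is the difference of two blocks of digits in the positions $[l-l_h,\,l-l_h+n_h)$, and these intervals are disjoint. So there is $x_0$ with
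\[
x_0+\sum_{h\in J}v_h\in K\quad\text{for all }J\subset\{1,\dots,p\},\qquad\text{and}\qquad1\le|\pi A^{-l}v_h|\le\|A^{-1}\| .
\]
Independently of $p$, fix a finite subset of $\cM$ with common kernel $N$. Multiplying on the left by a power of $A$, we may assume that its members have norm at most $\delta/\|A^{-1}\|$. For each $h$, one of them maps $A^{-l}v_h$ to a vector whose norm is bounded below. Apply the pigeonhole principle to this member, a largest coordinate of that vector, and its sign. We obtain a member $M$ and a set $J$ with
\[
\Big|\sum_{h\in J}MA^{-l}v_h\Big|\ge c_2p,
\]
where $c_2>0$ does not depend on $p$. By~\eqref{eq:embed}, $t+A^kMA^{-l}K\subset K$ for some $k\ge0$ and some $t$. Add the vectors $v_h$, $h\in J$, to $x_0$ one at a time, and apply the map $x\mapsto t+A^kMA^{-l}x$. Since $|MA^{-l}v_h|\le\delta$, consecutive image points lie in the same level-$k$ cell by~\eqref{eq:sep}. So the first and the last do as well, and $c_2p\le1$. This is false for large $p$, and~\eqref{eq:wsc} follows.

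Since $|\pi A^{-l}(X-X_l)|\le1$, we deduce from~\eqref{eq:wsc} that for some constant $C_0$,
\begin{equation}\label{eq:C0}
H(\pi X_l\mid\pi X)\le C_0\qquad\text{for all }l .
\end{equation}

\smallskip\noindent\emph{Step 3: an upper bound.}
Put $y_n(x)=[f(A^\nu x)]_n$ and $Y=y_n(X)$, and suppose that $y_n(x)=y_n(z)$. We have
\[
f(A^\nu x)-f(A^\nu z)=(L+o(1))A^\nu(x-z).
\]
If $x-z\in E_{\ge i}$, then applying $P_{\ge i}$ and using~\eqref{eq:position} gives $|A^\nu(x-z)|=O(\|P_{\ge i}A^n\|)$. Since $\|A^{-\nu}\|=e^{o(n)}$, condition~\eqref{eq:transverse} holds. Also $H(Y)\le n\log m$, and
\[
H(X_n\mid\pi X)\ge H(X_n\mid\pi X_n,\sigma^nX)=n\log m-H(\pi X_n).
\]
Lemma~\ref{lem:LY} therefore gives
\begin{equation}\label{eq:upper}
I(Y;\pi X)=H(Y)-H(Y\mid\pi X)\le H(\pi X_n)+o(n).
\end{equation}

\smallskip\noindent\emph{Step 4: the first $n$ digits exhaust this bound.}
Suppose again that $y_n(x)=y_n(z)$. By Lemma~\ref{lem:two}(b), $A^\nu(x-z)=WA^nw+v$, where $W\in\cA$ is bounded, $|w|\le1$ and $|v|=O(e^{-\theta\chi_sn})$. By~\eqref{eq:pi},
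\[
\pi A^{-n}A^\nu(x-z)=\sum_{j\le h}\pi A^{-n}P_jWP_hA^nw+\sum_{\chi_j\le\theta\chi_s}\pi A^{-n}P_jv ,
\]
and this has norm at most $n^{O(1)}$ by~\eqref{eq:growth}. Hence $|\pi A^{-n}([x]_n-[z]_n)|\le e^{o(n)}$. By~\eqref{eq:wsc}, each value of $Y$ is compatible with only $e^{o(n)}$ values of $\pi X_n$. Thus
\begin{equation}\label{eq:first}
I(Y;\pi X_n)\ge H(\pi X_n)-o(n).
\end{equation}

\smallskip\noindent\emph{Step 5: later digits contribute more.}
Let $c$ be the constant of Lemma~\ref{lem:gain}. Fix an integer $b>C_0/c$ and $\eps>0$ with $(1+\eps)\theta<1$. Put $\zeta_l=\pi[\sigma^lX]_b$. We claim that
\begin{equation}\label{eq:later}
I(Y;\zeta_l)\ge cb-o(1)\qquad\text{uniformly for }n\le l\le(1+\eps)n .
\end{equation}
It is enough to verify this along a subsequence of any given sequence of pairs $(n,l)$. Let $k$ be the largest integer for which $M_n=A^{-k}LA^{l+\nu}$ has norm at most $\delta/2$. Then $\|M_n\|\ge\delta/(2\|A^{-1}\|)$ and $k\to\infty$. By~\eqref{eq:kbound} and the choice of $\eps$, also $n-k\to\infty$. So $\sigma^kY$ differs from $\sigma^kf(A^\nu X)$ by $o(1)$, and Lemma~\ref{lem:two}(a), with $l+\nu$ in place of $l$, gives
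\[
\sigma^kY=T_n+M_n\sigma^lX+o(1),\qquad T_n=\sigma^kf(A^\nu X_l).
\]
Here $T_n$ is independent of $\sigma^lX$. Along a subsequence, $M_n\to M\in\cM\setminus\{0\}$ and $(\sigma^kY,\zeta_l)$ converges in distribution to $(T+MX,\pi X_b)$, where $T$ is independent of $X$ and $T+MX\in K$ almost surely. Since $M=M\pi$, the conditional law of $T+MX$ given $X_b$ depends only on $\pi X_b$. By lower semicontinuity and Lemma~\ref{lem:gain},
\[
\liminf I(Y;\zeta_l)\ge I(T+MX;\pi X_b)=I(T+MX;X_b)\ge cb .
\]
This proves~\eqref{eq:later}.

Now put $p=\lfloor\eps n/b\rfloor$ and $\Xi=(\pi X_n,\zeta_n,\zeta_{n+b},\dots,\zeta_{n+(p-1)b})$. The entries of $\Xi$ are independent. They are determined by $\pi X_n,\pi X_{n+b},\dots,\pi X_{n+pb}$, so $H(\Xi\mid\pi X)\le(p+1)C_0$ by~\eqref{eq:C0}. Using~\eqref{eq:first} and~\eqref{eq:later}, we obtain
\[
I(Y;\pi X)\ge I(Y;\Xi)-H(\Xi\mid\pi X)\ge H(\pi X_n)+\eps n\,(c-C_0/b)-o(n).
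\]
This contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Lemmas~\ref{lem:poly} and~\ref{lem:exp} give $G^0\subset\cA\subset\cB$. If $f'(K)\subset G^0$, then by Lemma~\ref{lem:taylor} the vector in~\eqref{eq:approx} equals
\[
A^{-n}(W-f'(x))A^nz+O(\|A^{-n}\|\|A^n\|^\gamma),
\]
where $W-f'(x)$ belongs to $\cB$ and tends to zero uniformly. So both terms tend to zero uniformly.
\end{proof}

\section{The regularity problem}

At the critical regularity, a diffeomorphism can translate the successive shells of $K$ around a point into different cells. This is the mechanism behind Theorem~\ref{thm:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the Jordan form, there are a unit vector $e$ and $0<c\le1$ with $|A^ne|\ge c\|A^n\|$ for all $n\ge0$. Let $v$ be the real part of an eigenvector for an eigenvalue of modulus $\rho_{\min}$, scaled so that $0<|v|\le c/8$. Then $|A^nv|=O(\rho_{\min}^n)$. We have $\|A^n\|\ge\rho_{\max}^n$, and $\rho_{\min}^n=o(\|A^n\|)$ because $A$ is not conformal. So, with $\kappa=\kappa(A)$,
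\begin{equation}\label{eq:ev}
|A^nv|=O(|A^ne|^\kappa)\qquad\text{and}\qquad|A^nv|=o(|A^ne|).
\end{equation}
Put $B=A^p$ and let $K$ be the attractor of
\[
\varphi_1(x)=Bx,\qquad\varphi_2(x)=B(x-e)+e,\qquad\varphi_3(x)=Bx+e+v .
\]
As $p\to\infty$, the three level-$1$ cells shrink to the distinct points $0$, $e$ and $e+v$. So for large $p$ the SSC holds, $\|B\|\le1/4$, and $U=\varphi_2(K)\cup\varphi_3(K)$ lies within $c/4$ of $e$. Note that $K=\{0\}\cup\bigcup_{n\ge0}B^nU$.

Let $\omega$ be a smooth function that equals $1$ on $\{|x|\le1/4\}$ and is supported in $\{|x|<1/2\}$. For an integer $q\ge0$ define
\[
\psi(x)=\sum_{n\ge q}\omega\Big(\frac{x-B^ne}{|B^ne|}\Big)B^nv .
\]
The $n$-th term equals $B^nv$ on $B^nU$. It is supported in the shell $\frac12|B^ne|<|x|<\frac32|B^ne|$, and these shells are disjoint. Its derivatives of order $j$ are $O(|B^nv|\,|B^ne|^{-j})$. By the first estimate in~\eqref{eq:ev}, the derivatives of $\psi$ of order $j\le k+1$ are $O(|x|^{\kappa-j})$ for $x\neq 0$, so $\psi\in C^{k,\alpha}$. By the second, $\psi\in C^1$ and $\sup\|\psi'\|\to0$ as $q\to\infty$. Fix $q$ with $\sup\|B^{-1}\psi'\|<1$. Then $h(x)=e+Bx+\psi(x)$ is a diffeomorphism of $\R^d$ of class $C^1\cap C^{k,\alpha}$, and so is $f=h\circ B^q$.

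For $y\in U$ and $n\ge q$ we have $h(B^ny)=e+B^n(By+v)=\varphi_2^n\varphi_3(y)$. Also $h(0)=e$, the fixed point of $\varphi_2$. Hence
\[
f(K)=\{e\}\cup\bigcup_{n\ge q}\varphi_2^n\varphi_3(U)\subset K .
\]
The cells $\varphi_2^n\varphi_1(K)$ miss this set and shrink to $e$. So $f(K)$ is not open in $K$.
\end{proof}

\end{document}
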